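\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\br}{{\bf r}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Hidden Symmetry and Exact Marginal Phase of Interacting Line Arrays in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of two repelling line arrays in a common random potential, so far known to leading order near the glass temperature $T_c$, is determined beyond that order. The critical surface has an SU(2) symmetry to all orders of perturbation theory. We obtain its exponents and roughness amplitudes to two loops, and extend them to any number of arrays. The marginally coupled phase is solved without expanding in $T_c-T$. It has a universal $\ln\ln r$ correction to its roughness, it is bounded by an infinite-order transition with an exactly known, continuously varying exponent, and it ends at $T^*=(2-\sqrt2)\,T_c$.
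\end{abstract}

\maketitle

Steps on a crystal surface and vortex lines confined to a plane both form arrays of directed lines. Point disorder turns a single array into a ``super-rough'' glass below a temperature $T_c$~\cite{co}, and this glass has been characterized to second order in $t=1-T/T_c$~\cite{rlw}. Much less is known about two interacting arrays, which arise on reconstructed surfaces and in layered superconductors. Their one-loop renormalization group (RG) equations were obtained by Kierfeld and Hwa (KH)~\cite{kh} and by Carpentier, Le Doussal and Giamarchi~\cite{cdg}. For identical disorder in the two arrays, KH found that a repulsion replaces the glass by either a flat, elastically coupled phase (EL) or a marginally coupled phase (ML). The two are separated by a second-order transition with eigenvalue $2t/7$. These results hold to leading order in $t$, and we know of no later work on this problem that goes beyond that order.

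In this article, we show that the critical surface is fixed by a hidden symmetry, and that the correlation length exponent of the transition is
\begin{equation}
\nu=\frac{7}{2t}-\frac{15}{28}+O(t). \label{nu}
\end{equation}
We then solve the ML phase with no expansion in $t$. With $\theta=T/T_c$ and $S=\sqrt{4-2(2-\theta)^2}$, its height difference correlation is
\begin{equation}
C(r)=\frac{2}{\pi^2}\Big[(2-\theta)\ln r-\frac{2+S}{2-S}\ln\ln r\Big]+O(1). \label{CML}
\end{equation}
The phase ends at $\theta^*=2-\sqrt2$, where $S$ vanishes. We also classify all repulsive trajectories of the one-loop flow, which corrects the location of the ML phase near $T_c$. As in Ref.~\cite{kh}, we work within the replica-symmetric perturbative RG for isotropic elasticity, and ``exact'' refers to that framework.

It costs nothing to consider $m\ge2$ arrays, with displacement phases $\phi_1,\dots,\phi_m$ and Hamiltonian
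\begin{align}
\beta{\cal H}=\int_\br\Big\{&\sum_i\Big[\frac K2(\nabla\phi_i)^2-{\bf f}\cdot\nabla\phi_i-W(\phi_i,\br)\Big]\nonumber\\
+&\sum_{i<j}\big[K_\mu\nabla\phi_i\cdot\nabla\phi_j+\mu\cos(\phi_i-\phi_j)\big]\Big\}. \label{H}
\end{align}
The Gaussian random fields ${\bf f}$ and $W$ are short-range correlated and common to all arrays, with $\overline{W(\phi)W(\phi')}\propto\cos(\phi-\phi')$. Repulsion means $\mu,K_\mu\ge0$. The center-of-mass mode and the relative modes have effective temperatures
\[
\theta=\frac1{4\pi[K+(m-1)K_\mu]},\qquad \rho=\frac1{4\pi(K-K_\mu)}.
\]
The statistical tilt symmetry protects $\theta$ from renormalization~\cite{hf}, and we define $T_c$ by $\theta=T/T_c$.

We introduce $n\to0$ replicas. The $N=mn$ fields $\phi_\alpha$ form $n$ blocks of size $m$, and with unit cutoff
\begin{equation}
\beta{\cal H}_n=\int_\br\Big[\frac1{8\pi}\nabla\phi\cdot G^{-1}\nabla\phi-\frac1{2\pi}\sum_{\alpha\ne\beta}g_{\alpha\beta}V_{\alpha\beta}\Big], \label{Hn}
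\end{equation}
where $V_{\alpha\beta}=e^{i(\phi_\alpha-\phi_\beta)}$. Between blocks, $g_{\alpha\beta}$ equals the disorder strength $g>0$. Within a block it equals $u$, with bare value $g-\pi\mu$. The propagator is $4\pi G/q^2$, with
\[
G=\theta\,\Pi+\rho\,(1-\Pi)+\Delta\,U.
\]
Here $\Pi$ projects on vectors that are constant in each block, and $U$ is the matrix of ones, so that $U^2=NU\to0$. The dimension of $V_{\alpha\beta}$ is $G_{[\alpha\beta]}$, where $X_{[\alpha\beta]}\equiv X_{\alpha\alpha}+X_{\beta\beta}-2X_{\alpha\beta}$.

For $m=2$ the observables are the surface height $h=(\phi_1-\phi_2)/2\pi$ and the mean phase $\bar\phi=(\phi_1+\phi_2)/2$, which controls the domain order. Integrating the running propagator over the logarithmic scale $l$ gives, up to corrections from the cosine couplings,
\begin{equation}
C(r)\equiv\overline{\langle[h(\br)-h(0)]^2\rangle}\simeq\frac2{\pi^2}\int_0^{\ln r}\!\rho(l)\,dl. \label{C}
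\end{equation}
In the same way, if $\Delta$ grows linearly in $l$, then $\overline{\langle[\bar\phi(\br)-\bar\phi(0)]^2\rangle}\simeq A\ln^2r$ with $A=2\,d\Delta/dl$.

To go beyond one loop we use a current algebra, as was done for a single array in Ref.~\cite{gll}. At $G=1$ the $N$ bosons are equivalent to $N$ Dirac fermions, whose currents $J^{\alpha\beta}$ and $\bar J^{\alpha\beta}$ generate $u(N)$ at level one. Since $J^{\alpha\beta}\bar J^{\beta\alpha}=-V_{\alpha\beta}$, Eq.~(\ref{Hn}) is a perturbation $\int\lambda_{ab}J^a\bar J^b/2\pi$. As a linear map on $u(N)$, $\lambda$ multiplies the matrix unit $E_{\alpha\beta}$ by $g_{\alpha\beta}$. On diagonal matrices it acts as
\[
\Lambda=x_0\,\Pi+x\,(1-\Pi)+\chi\,U,
\]
which parametrizes $G$.

The beta function of such perturbations is known~\cite{glm}. For a Hermitian basis with ${\rm tr}\,T^aT^b=\delta^{ab}$, it reads, through cubic order,
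\begin{equation}
\frac{d\lambda}{dl}=\frac12\sum_c\ad(\lambda T^c)\,\lambda\,\ad(T^c)-\frac14(\lambda R+R\lambda), \label{glm}
\end{equation}
with $R=\sum_c[\ad(\lambda T^c)]^2$. To evaluate it, we use $[E_{\alpha\beta},E_{\gamma\delta}]=\delta_{\beta\gamma}E_{\alpha\delta}-\delta_{\delta\alpha}E_{\gamma\beta}$ and define
\[
L=\sum_{\alpha<\beta}g_{\alpha\beta}^2\,(\hat e_\alpha-\hat e_\beta)(\hat e_\alpha-\hat e_\beta)^{\sf T},
\]
where the $\hat e_\alpha$ are unit vectors. Then $R=2L$ on diagonal matrices, while on $E_{\alpha\beta}$ it has the eigenvalue
\[
R_{\alpha\beta}=(\Lambda^2)_{[\alpha\beta]}+\sum_{\gamma\ne\alpha}g_{\alpha\gamma}^2+\sum_{\gamma\ne\beta}g_{\beta\gamma}^2 .
\]
Equation~(\ref{glm}) becomes
\begin{align}
dg_{\alpha\beta}/dl&=\big(\Lambda_{[\alpha\beta]}-\tfrac12R_{\alpha\beta}\big)g_{\alpha\beta}+\sum_{\gamma\ne\alpha,\beta}g_{\alpha\gamma}g_{\gamma\beta},\nonumber\\
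d\Lambda/dl&=L-\tfrac12(\Lambda L+L\Lambda). \label{matrix}
\end{align}
The term linear in $g_{\alpha\beta}$ must equal $(2-G_{[\alpha\beta]})g_{\alpha\beta}$. This gives $G=1-\Lambda+\Lambda^2/2$ to the order needed, and hence
\begin{equation}
t=x_0-\tfrac12x_0^2,\quad \rho=1-x+\tfrac12x^2,\quad \Delta=-(1-x_0)\chi. \label{dict}
\end{equation}

For the block structure at $N=0$, we have $L=m(u^2-g^2)(1-\Pi)-g^2U$ and $\sum_{\gamma\neq\alpha}g_{\alpha\gamma}^2=(m-1)u^2-mg^2\equiv\Sigma$. Thus $x_0$ does not flow, and the two-loop recursion relations are
\begin{align}
\frac{dg}{dl}&=g\Big[\frac{2t+(m-1)(2x-x^2)}m+2(m-1)u-2mg-\Sigma\Big],\nonumber\\
\frac{du}{dl}&=u\,(2x-x^2-\Sigma)+(m-2)u^2-mg^2,\nonumber\\
\frac{dx}{dl}&=m(u^2-g^2)(1-x),\qquad \frac{d\Delta}{dl}=g^2(1-2x_0). \label{RG}
\end{align}

Two known limits test these equations. For $m=2$, the quadratic terms reproduce the identical-disorder equations of KH, whose variables $(g,\mu,\kappa,\tau)$ are our $(2g,\,2g-2u,\,x,\,-t)$. For decoupled arrays, $u=g$ and $x=x_0$, the flow reduces to $dg/dl=g(x_0-g)(2-x_0-g)$. Its stable fixed point $g=x_0=t+t^2/2$ is the decoupled glass (DG). There we find $A=2t^2-2t^3$ and a correction-to-scaling exponent $2t-t^2$, both in agreement with the independent bosonic calculation of Ref.~\cite{rlw}.

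We now come to the symmetry. Decompose $u(N)$ into the $n$ subalgebras $su(m)$ on the diagonal blocks, the span of the $n$ block identities, and the off-diagonal blocks. On the second part $\lambda$ acts through $x_0$ and $\chi$, and on the third it acts as $g$. On each $su(m)$ it acts as $u$ on the roots and as $x$ on the Cartan generators. Therefore $\lambda$ commutes with independent SU($m$) rotations of the blocks if and only if
\begin{equation}
w\equiv u-x=0. \label{w}
\end{equation}
A point-splitting regularization of the currents preserves these rotations, so the surface $w=0$ is invariant \emph{to all orders}. The coefficients of the RG equations are polynomials in $N$, so the statement survives the replica limit.

For $m=2$, Eq.~(\ref{w}) is the separatrix $g\simeq\mu+2\kappa$ quoted by KH. It is the disordered counterpart of the SU(2)-symmetric separatrix of the pure sine-Gordon model~\cite{su2}. Disorder respects the symmetry because it couples to $\sum_ie^{i\phi_i}$, which is the flavor-singlet fermion mass. At two loops, Eq.~(\ref{RG}) indeed factorizes:
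\begin{equation}
dw/dl=w\,(-2u+ux-\Sigma). \label{dw}
\end{equation}

On the symmetric surface, stationarity of $x$ requires $x=\pm g$. The upper sign gives DG. The lower sign gives the transition fixed point T, for which the first of Eqs.~(\ref{RG}) reads $2t=2Mg-g^2$ with $M=2m^2-1$. Hence
\begin{equation}
g_{\rm T}=-u_{\rm T}=-x_{\rm T}=\frac tM+\frac{t^2}{2M^3}+O(t^3). \label{gT}
\end{equation}
At either fixed point, the stability matrix within the surface, in the variables $(g,x)$, is
\begin{equation}
2\begin{pmatrix}-mg(1-g)&\frac{m^2-1}{m}\,g(1-x)\\[2pt]-mg(1-x)&mx(1-x)\end{pmatrix}. \label{jac}
\end{equation}
At T its eigenvalues are $-\omega_\pm$, where
\begin{equation}
\omega_\pm=2mg_{\rm T}\pm2i\sqrt{m^2-1}\,g_{\rm T}(1+g_{\rm T})+O(t^3). \label{omega}
\end{equation}
Thus T is attractive within the surface $w=0$, which is therefore its critical manifold. The corrections to scaling oscillate in $\ln r$. The only relevant variable is $w$, and Eq.~(\ref{dw}) gives
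\begin{equation}
\frac1\nu=2g_{\rm T}+2g_{\rm T}^2=\frac{2t}M+\frac{2M+1}{M^3}\,t^2+O(t^3). \label{y}
\end{equation}
For $m=2$ we have $M=7$, and this is Eq.~(\ref{nu}).

The critical roughness follows from Eq.~(\ref{C}). The second-order correction to the propagator from the cosines is proportional to $L$. On the relative modes this is $m(u^2-g^2)$, which vanishes at T. For $m=2$, Eqs.~(\ref{dict}), (\ref{RG}) and (\ref{gT}) then give
\begin{align}
C(r)&\simeq\frac2{\pi^2}\Big[1+\frac t7+\frac{4t^2}{343}+O(t^3)\Big]\ln r,\nonumber\\
A_{\rm T}&=\frac{2t^2}{49}\Big[1-\frac{97}{49}\,t+O(t^2)\Big]. \label{amp}
\end{align}
The first line replaces the universal Kosterlitz-Thouless value $(2/\pi^2)\ln r$. The second shows that $\bar\phi$ is super-rough at the transition, with about $1/49$ of the amplitude of the glass.

We next determine which phase a given repulsive system reaches. We take $m=2$, $t>0$ and keep one loop. With a dot for $\frac12d/dl$ and $\epsilon=(t+x)/2$,
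\begin{equation}
\dot g=g(\epsilon+u-2g),\quad\dot u=xu-g^2,\quad\dot x=u^2-g^2, \label{one}
\end{equation}
so that $\dot w=-uw$. Repulsion means that $p=g-u$ and $k=t-x$ are initially nonnegative and not both zero. The outcome is as follows.

(i) If $w>0$, the flow ends at $g=u=0$ with $x<0$. Either $\epsilon_\infty=0$, which is ML, or $\epsilon_\infty<0$, which is the decoupled line phase (DL) with irrelevant disorder. It ends in ML if $\epsilon\ge g$ at any scale.

(ii) If $w=0$, the flow ends at T.

(iii) If $w<0$, the flow runs away with $u/x\to-1$ and $g/u\to0$. This is the disorder-free ray that leads to EL.

In the proof we use repeatedly that an integrable function with bounded derivative tends to zero, and so does the derivative of a convergent function with bounded second derivative.

We first show that $u$ becomes negative. It then stays negative, because $\dot u=-g^2$ at $u=0$. Suppose instead that $u>0$ at all scales. The equations
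\begin{equation}
\dot p=(x-g)p+gk/2,\qquad\dot k=(g+u)p \label{pk}
\end{equation}
keep $p$ and $k$ nonnegative, so $x$ decreases and $k>0$ for $l>0$. Also $g$ is bounded, since $\dot g\le g(t-g)$. If $x$ falls below $-t$, then $g$ decays exponentially, and $\dot x\ge-g^2$ bounds $x$ from below. In either case $x$ converges. Then $p^2\le\dot k$ is integrable, so $p$ and $\dot p$ tend to zero, and Eq.~(\ref{pk}) gives $g,u\to0$. Now let $\dot X=x$. The derivative of $ue^{-X}$ is $-g^2e^{-X}$, and the logarithmic derivative of $g^2e^{-X}$ is $t+2u-4g\to t>0$. So $u$ changes sign, contrary to assumption.

From here on $u<0$, so $|w|$ is nondecreasing, and
\[
\dot g=g\big[\tfrac12(t-w)+\tfrac32u-2g\big],\qquad\dot u=u^2-uw-g^2 .
\]
For $w\ge0$ these equations bound $g$ and $u$. They also bound $w$: once $w>t$, $g$ decays exponentially, $x$ is bounded below, and $w<-x$.

In case (i), the convergence of $\ln w$ makes $|u|$ integrable. Hence $u$ and $\dot u$ tend to zero, and so does $g$, while $x\to-w_\infty<0$. A positive $\epsilon_\infty$ would make $g$ grow, so $\epsilon_\infty\le0$. On the plane $\epsilon=g$ we have $\dot\epsilon-\dot g=(u-g)^2/2$. The region $\epsilon\ge g$ is therefore invariant, and in it $\epsilon_\infty=0$.

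In case (ii), the flow is planar and its limit set lies in $0\le g\le t/4$, $x\le0$. The vector field $g^{-7/3}(\dot g,\dot x)$ has divergence $\frac23g^{-7/3}(g-t)<0$ there, which excludes closed orbits. The only fixed points in this region are the sink T and the origin. The origin is approached only along $g=0$, where $\dot x=x^2$ admits no loop. The Poincar\'e-Bendixson theorem leaves T as the limit.

In case (iii), a bounded $|w|$ would again force $g,u\to0$. But then $\dot g/g\to(t+|w_\infty|)/2>0$, so $|w|$ must diverge. Put $P=u/w$ and $Q=g/|w|$, and let a prime denote a dot divided by $|w|$. Then
\[
P'=P-2P^2+Q^2,\quad Q'=\tfrac12Q\,(1+t/|w|-5P-4Q).
\]
Both variables are bounded, and $(\ln|w|)'=P$, so the rescaled time runs to infinity. The first equation gives $\liminf P\ge1/2$, the second then gives $Q\to0$, and finally $P\to1/2$. This completes the proof.

The classification has an unexpected consequence for very weak repulsion. At DG the eigenvalues of (\ref{jac}) are $\pm y_0$, with $y_0=2t-t^2$, and the eigenvalue of $w$ is $-y_0$. The relevant one is the instability found at one loop in Refs.~\cite{ldg,k95}. Its direction lies \emph{within} the critical surface, and by (ii) its repulsive branch ends at T. This connection joins a saddle to a sink inside an exactly invariant surface, so it survives higher orders for small $t$.

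By Eq.~(\ref{pk}), a small repulsion $\mu$ has a positive projection on this branch. The system therefore leaves DG at $l_1\simeq y_0^{-1}\ln(1/\mu)$. Because $w$ renormalizes multiplicatively, it has by then shrunk to $|w|\sim e^{-y_0l_1}\sim\mu$. The system then stays near T over a further interval $\nu\ln(1/\mu)$, so the final phase appears only beyond
\begin{equation}
\xi\sim\mu^{-\zeta},\qquad\zeta=\frac1{y_0}+\nu=\frac4t-\frac27+O(t). \label{zeta}
\end{equation}
This exponent is about eight times the crossover exponent $1/y_0$. The final phase is selected by the sign of the bare $w=g-x_0$, an \emph{irrelevant} variable of the glass. It is EL if the bare disorder is below its DG value. Otherwise it is ML, because T has $\epsilon=3g$ and lies inside the invariant region $\epsilon\ge g$.

We now drop the restriction to small $t$, and return to general $m$. This is possible in the ML phase because its fixed point is Gaussian. The disorder operator has dimension $2-2\epsilon$, where
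\begin{equation}
\epsilon=1-\frac{\theta+(m-1)\rho}m .
\end{equation}
It is marginal at $\rho=\rho_*=(m-\theta)/(m-1)$, and $\rho_*>1$ for $\theta<1$.

For $1/m<\theta<1$, every other vertex operator is irrelevant at this point. To see this, note that a block with integer charges $q_i$ and total charge $Z$ contributes
\[
d=\theta Z^2/m+\rho_*\big(|q|^2-Z^2/m\big)
\]
to the dimension. A nonempty neutral block has $d\ge2\rho_*>2$, which covers $u$. For $1\le|Z|\le m$, the inequality $|q|^2\ge|Z|$ bounds $d$ below by a concave function of $|Z|$ that runs from $1$ to $m\theta$. For $|Z|>m$ we have $d>m\theta$. Thus $d>1$ for every charged block other than a single unit charge. Overall neutrality requires that charged blocks come at least in pairs, and the claim follows.

Only two operator products then contribute at order $g^2$. For $\alpha,\beta,\gamma$ in different blocks they are
\begin{align*}
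V_{\alpha\gamma}(\br)V_{\gamma\beta}(0)&\simeq r^{-2}V_{\alpha\beta},\\
V_{\alpha\beta}(\br)V_{\beta\alpha}(0)&\simeq r^{-4}\big\{1-\tfrac12[\br\cdot\nabla(\phi_\alpha-\phi_\beta)]^2\big\}.
\end{align*}
Their coefficients do not depend on $\theta$. Integration over a shell adds $(N-2m)g^2$ to $dg/dl$ and gives $dG^{-1}/dl=L$, that is, $d\rho/dl=m\rho^2g^2$. Irrelevant couplings are generated at order $g^2$ and feed back only at order $g^3$. In the variable $s=\int g\,dl$ we obtain
\begin{equation}
\frac{dg}{ds}=2\epsilon-2mg,\qquad\frac{d\epsilon}{ds}=-(m-1)\rho_*^2\,g, \label{lin}
\end{equation}
up to terms quadratic in $g$ and $\epsilon$. The same equations follow by dropping the intra-block fugacity from the Coulomb gas recursions of Ref.~\cite{k95}, which were studied there for Parisi blocks with $m\le1$.

Equations~(\ref{lin}) describe a damped oscillator with decay rates
\begin{equation}
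a_\pm=m\pm S,\qquad S=\sqrt{m^2-2(m-1)\rho_*^2}. \label{S}
\end{equation}
For $S\ne0$ the origin is hyperbolic, and the neglected terms change only amplitudes. The physical flow ends when $g$ reaches zero, since $l=\int ds/g$ diverges there. For real $S$,
\[
g=c_-e^{-a_-s}+c_+e^{-a_+s},\qquad c_-=\frac{2\epsilon_0-a_-g_0}{2S},
\]
where $g_0$ and $\epsilon_0$ are small initial values.

If $c_->0$, then $g$ stays positive and the flow enters the origin along the slow direction:
\begin{equation}
g\simeq\frac1{a_-l},\qquad\epsilon\simeq\frac{a_+}{2a_-l}. \label{ML}
\end{equation}
This is the ML phase, and it occupies an open set of couplings. The corrections to (\ref{ML}) are of order $l^{-2}\ln l$ and $l^{-a_+/a_-}$, and both are integrable. For $m=2$, inserting $\rho=2-\theta-2\epsilon$ in Eq.~(\ref{C}) gives Eq.~(\ref{CML}). Since $\int g^2dl$ converges, so does $\Delta$, and $\bar\phi$ is only logarithmically rough.

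If $c_-<0$, then $g$ vanishes at the value $s_1$ given by $e^{2Ss_1}=c_+/|c_-|$. There $\epsilon_\infty=-S|c_-|e^{-a_-s_1}<0$, and the system is in DL. The boundary between the two phases is thus $c_-=0$. As it is approached from the DL side, the scale $\xi$ beyond which $g$ decays as a power of distance diverges according to
\begin{equation}
\ln\xi\sim|\epsilon_\infty|^{-1}\sim|c_-|^{-b},\qquad b=\frac12+\frac m{2S}. \label{b}
\end{equation}
A quadratic fugacity term modifies the Kosterlitz-Thouless singularity in a similar way in two-dimensional melting~\cite{melt}. Here the exponent varies with temperature. For $m=2$ it rises from $(1+\sqrt2)/2$ just below $T_c$ and diverges at $\theta^*$.

For $m\ge3$, $S$ is real on the whole range $1/m<\theta<1$. For $m=2$, however, it becomes imaginary, $S=i\Omega$, below
\begin{equation}
\theta^*=2-\sqrt2\approx0.586 .
\end{equation}
This value exceeds $1/2$, so it lies inside the range where Eqs.~(\ref{lin}) apply. The origin is then a focus, and
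\[
g=e^{-2s}\Big[g_0\cos\Omega s+\frac{2(\epsilon_0-g_0)}{\Omega}\sin\Omega s\Big]
\]
reaches zero within half a turn. No trajectory with $g>0$ converges to the marginal point, so \emph{there is no ML phase for} $1/2<\theta<\theta^*$. The flow overshoots and ends in DL, even if the disorder is initially relevant.

Consider a system that is in ML just above $\theta^*$, so that $\epsilon_0>g_0$. Just below $\theta^*$ it has $s_1=\pi/\Omega+O(1)$, with $\Omega^2\simeq4\sqrt2\,(\theta^*-\theta)$. Its roughness coefficient therefore leaves the universal value with an essential singularity,
\begin{equation}
\rho_\infty-(2-\theta)\propto\exp\Big[-\frac{\pi}{2^{1/4}\sqrt{\theta^*-\theta}}\Big]. \label{ess}
\end{equation}

These results change the repulsive half of the phase diagram for two arrays. KH placed the boundary between DL and ML at $t=0$. However, the proof of (i) applied at $t=0$ shows that every repulsive trajectory with $w>0$ ends at $g=u=0$, $x<0$, whether or not $u$ changes sign. Both $g$ and $u$ are strictly irrelevant there, so the basin of DL is open and extends to $t>0$. On the other hand, a trajectory with small $w>0$ passes close to T and so ends in ML. Near $T_c$ the ML phase is thus a wedge along the second-order line, separated from DL by the transition (\ref{b}), and it pinches off as $t\to0$. On the low-temperature side it ends at $T^*$.

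Below $T_c/2$ the operator built from $e^{i(\phi_1+\phi_2)}$ in one replica and its conjugate in another becomes relevant, since its dimension is $4\theta$ for every $\rho$. None of the Gaussian phases DL, ML and EL is then stable. Their replacement of the glass is therefore confined to $T>T_c/2$.

KH pointed out a resemblance between ML and the variational solution of a single array with broken replica symmetry~\cite{var}. The marginality condition $(\theta+\rho)/2=1$ makes it quantitative: the thermal roughness of each array is frozen at its value at $T_c$. For two physical copies, this freezing is produced by the RG flow only above $T^*$.

In conclusion, we have identified the symmetry behind the transition of interacting line arrays in a common random medium, obtained its critical behavior to two loops, and solved the marginal phase at all temperatures where it exists above $T_c/2$. We have not treated uncorrelated disorder, the phases below $T_c/2$, or the second-order line far from $T_c$. The identification of the runaway flow with a flat phase is taken from Ref.~\cite{kh}. The simplest quantity to test in a simulation is the leading coefficient in Eq.~(\ref{CML}), which contains no adjustable parameter.

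\end{document}
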